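\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,mathpazo,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{fact}[prop]{Fact}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\mypar}[1]{\paragraph{#1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\{\pm1\}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ghd}{\textsc{ghd}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\D}{D}

\title{\bf A Short Elementary Proof of the Optimal Lower Bound for
\textsc{Gap-Hamming-Distance}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chakrabarti and Regev proved that \textsc{Gap-Hamming-Distance} on $n$-bit
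  strings requires $\Omega(n)$ bits of randomized communication. We give a
  self-contained proof of their theorem that is about a page long and never
  leaves the Boolean cube. Its only tools are H\"older's inequality and the
  chain rule for entropy.

  Given a $c$-bit protocol, we center each of Alice's bits conditionally on the
  transcript and her \emph{earlier} bits, and each of Bob's conditionally on
  the transcript and his \emph{later} bits. The inner product of the centered
  vectors is uncorrelated with the protocol's output, yet it is within
  $\sqrt{2c}$ of the true inner product in $L^2$. The lower bound follows. The
  same construction also recovers hardness under the uniform distribution, the
  bound for general gaps, and the Boolean correlation inequality on which the
  original proof rests.
\end{abstract}

\section{Introduction} \label{sec:intro}

Many lower bounds for approximation problems, notably in the data stream model,
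come from one fact in communication complexity: two players cannot estimate the
Hamming distance between their $n$-bit strings to within $\sqrt n$ unless they
exchange $\Omega(n)$ bits. This paper gives an elementary proof of that fact.

\mypar{The Problem and the Main Result}
Let $\Delta$ denote Hamming distance. In the problem $\ghd_{n,n/2,g}$, Alice
holds an $n$-bit string $x$ and Bob holds an $n$-bit string $y$. They must
answer ``close'' when $\Delta(x,y)\le n/2-g$ and ``far'' when
$\Delta(x,y)>n/2+g$; any answer is acceptable in between. We write $\ghd$ for
the case $g=\sqrt n$. Indyk and Woodruff~\cite{IW03} introduced the problem,
and Chakrabarti and Regev~\cite{CR12} settled its complexity.

\begin{theorem}[Main Theorem, Informal] \label{thm:informal}
  Every bounded-error randomized protocol for $\ghd$, with any number of
  rounds, uses $\Omega(n)$ bits.
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. Its entire proof is contained in
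Sections~\ref{ssec:main} and~\ref{sec:corr}. Section~\ref{sec:general}, which
the main theorem does not use, treats uniform inputs and other gap sizes.

\mypar{Relation to Prior Work}
The proof in~\cite{CR12} combines an extension of the corruption method with a
correlation inequality in Gaussian space. Vidick~\cite{Vid12} simplified the
geometric part by studying the second moment of the inner product on a large
rectangle. Sherstov~\cite{She12} found a short proof on the cube, which applies
corruption to an auxiliary problem and relies on Talagrand's concentration
inequality and estimates for singular values. Rao and Yehudayoff~\cite{RY22}
obtained the bound from a sharp anti-concentration theorem for inner products.

Four further works are closer to ours. Hadar, Liu, Polyanskiy and
Shayevitz~\cite{HLPS19} gave an information-theoretic proof, based on a
tensorized symmetric strong data-processing inequality. Girish, Sinha, Tal and
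Wu~\cite{GSTW23} derived the theorem from a bound on level-one Fourier growth,
which they proved with a martingale in Gaussian space and an adaptive refinement
of the protocol. Up to its constant, our Theorem~\ref{thm:corr} is their bound,
so it is the proof of that statement, and not the statement, that we contribute.
Sawettamalya and Yu~\cite{SY26}, building on Braverman, Garg and
Woodruff~\cite{BGW20}, measured a protocol's progress by the variance of a sum
given the transcript. They split this variance among the coordinates, extract a
protocol for a single coordinate with the help of auxiliary messages, and finish
with the lower bound for disjointness. Finally, a recent statistics
preprint~\cite[Lemma~S15]{Pre26} bounds the communication needed to estimate the
inner product of two Gaussian vectors, using the maximum-entropy property of the
Gaussian and determinants of covariance matrices.

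Our argument shares the second-moment viewpoint of~\cite{Vid12,SY26}, and its
orthogonality relations do the job of the variance decomposition in~\cite{SY26}.
However, it leaves the protocol's messages untouched and invokes no other lower
bound. It also uses no Gaussian variables, matrices, concentration of measure, or
strong data-processing inequality.

\mypar{The Technique}
Regard the inputs as uniform vectors in $\cube^n$, so that the task is to find
the sign of $\ip{x,y}=\sum_i x_iy_i$. We show that the output of a $c$-bit
protocol has correlation at most $\sqrt{2c}$ with this sum. A protocol for
$\ghd$, on the other hand, achieves correlation $\Omega(\sqrt n)$ once the gap
has been shrunk by repeating coordinates.

For the upper bound we replace each term $x_iy_i$ by a proxy
$w_i=(x_i-p_i)(y_i-q_i)$. Here $p_i$ is the mean of $x_i$ given the transcript
and $x_1,\dots,x_{i-1}$, and $q_i$ is the mean of $y_i$ given the transcript and
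$y_{i+1},\dots,y_n$. The proxies are uncorrelated with the output. Because the
two strings are scanned in \emph{opposite} directions, the errors $x_iy_i-w_i$
are pairwise orthogonal. Their squared norms therefore add, and the chain rule
bounds the total by $2c$.

Two ingredients here are standard. Conditioning on a prefix of one input and a
suffix of the other is a familiar device from direct sum
theorems~\cite{BBCR10,BR11}, and is also used in~\cite{SY26}. Bounding squared
biases by lost entropy is the idea behind the entropic proof of Chang's
inequality~\cite{IMR14}. To our knowledge, the proof through the proxies $w_i$,
and its product form in Section~\ref{sec:general}, are new.

\section{Protocols, Correlation, and the Main Theorem} \label{sec:prelim}

\subsection{Preliminaries}

We encode both input bits and answers by $\pm1$, with $+1$ meaning ``close.''
Since $\ip{x,y}=n-2\Delta(x,y)$, a protocol for $\ghd_{n,n/2,g}$ must report the
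sign of $\ip{x,y}$ whenever $|\ip{x,y}|>2g$.

The \emph{cost} of a protocol is the largest number of bits it ever exchanges.
As usual, the transcript of a deterministic protocol determines its output. A
randomized protocol of cost $c$ is a distribution over deterministic protocols of
cost at most $c$; thus public coins are allowed. A protocol \emph{errs} if the
input satisfies the promise and the answer is wrong. We write $\R(f)$ for the
least cost of a randomized protocol for $f$ that errs with probability at most
$1/3$ on each input, and $\D_{\mu,\eps}(f)$ for the least cost of a deterministic
one that errs with probability at most $\eps$ under $\mu$. The uniform
distribution on pairs of inputs is denoted $\xi_0$, and $\log$ is to base $2$.

A \emph{rectangle} is a set of input pairs of the form $A\times B$. We need just
one property of protocols.

\begin{fact}[see~\cite{KN97}] \label{fact:rect}
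  A deterministic protocol of cost $c$ partitions the input pairs into at most
  $2^c$ nonempty rectangles, and its output is constant on each of them.
\end{fact}

\subsection{Application to GHD: the Main Theorem} \label{ssec:main}

The following inequality is proved in Section~\ref{sec:corr}.

\begin{theorem}[Correlation Bound] \label{thm:corr}
  Let $P$ be a randomized protocol of cost $c$ with output in $\cube$, and let
  $x,y\in\cube^n$ be independent and uniform. Then
  $\E\big[P(x,y)\,\ip{x,y}\big]\le\sqrt{2c}$.
\end{theorem}

To apply it, we narrow the gap by repeating coordinates, as
in~\cite[Lemma~4.1]{CR12}.

\begin{theorem}[Main Theorem] \label{thm:main}
  $\R(\ghd_{n,n/2,\sqrt n})=\Omega(n)$.
\end{theorem}

\begin{proof}
  Take a protocol for $\ghd$ with cost $c$ and error at most $1/3$. Write
  $n=400d+r$ with $0\le r<400$. Given $u,v\in\cube^d$, let each player repeat
  every coordinate $400$ times and append $r$ ones, and let $Q(u,v)$ be the
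  protocol's answer on the resulting strings. These strings have inner product
  $400s+r$, where $s=\ip{u,v}$. So if $|s|>\theta:=\sqrt n/200+1$, then $Q(u,v)$
  is the sign of $s$ with probability at least $2/3$. Averaging over the coins,
  $s\,\E[Q(u,v)]$ is at least $|s|/3$ when $|s|>\theta$, and at least $-|s|$
  otherwise. In both cases it is at least $(|s|-4\theta)/3$.

  Now let $u,v$ be uniform, so that $s$ is a sum of $d$ independent random signs.
  Then $\E s^2=d$ and $\E s^4\le3d^2$, and H\"older's inequality
  $(\E s^2)^3\le(\E|s|)^2\,\E s^4$ gives $\E|s|\ge\sqrt{d/3}$. Also,
  $4\theta=(0.4+o(1))\sqrt d$. By Theorem~\ref{thm:corr} applied to $Q$, for
  large $n$,
  \[
    \sqrt{2c}~\ge~\E[Q(u,v)\,s]~\ge~\frac{\sqrt{d/3}-4\theta}{3}
    ~\ge~\frac{\sqrt d}{20}\,.
  \]
  Hence $c\ge d/800=\Omega(n)$.
\end{proof}

Chakrabarti and Regev also showed that uniform inputs are hard. We reprove this
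in Section~\ref{ssec:uniform}.

\begin{theorem}[Hardness Under Uniform Distribution] \label{thm:dist}
  For some constant $\eps>0$, we have
  $\D_{\xi_0,\eps}(\ghd_{n,n/2,\sqrt n})=\Omega(n)$.
\end{theorem}

\section{An Inequality on Correlation with the Inner Product} \label{sec:corr}

We use the chain rule for Shannon entropy $H$ (see~\cite{CT06}), and the fact
that a $\pm1$ variable with mean $p$ has entropy
\begin{equation} \label{eq:bit}
  1-\frac1{\ln2}\sum_{k\ge1}\frac{p^{2k}}{2k(2k-1)}~\le~1-\frac{p^2}{2}\,.
\end{equation}

Fix a nonempty rectangle $R=A\times B\subseteq\cube^n\times\cube^n$, and let
$\E_R$ denote expectation over a uniform $(x,y)\in R$. Under this distribution
$x$ and $y$ are independent. With $x_{<i}=(x_1,\dots,x_{i-1})$ and
$y_{>i}=(y_{i+1},\dots,y_n)$, define
\[
  p_i=\E_R[x_i\mid x_{<i}]\,,\qquad
  q_i=\E_R[y_i\mid y_{>i}]\,,\qquad
  z_i=x_iy_i\,,\qquad
  w_i=(x_i-p_i)(y_i-q_i)\,.
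\]
Note that, on $R$, both $z_i$ and $w_i$ are functions of $(x_{\le i},y_{\ge i})$.

\begin{lemma} \label{lem:proxy}
  The following hold.
  \begin{enumerate}
    \item $\E_R[w_i\mid x_{<i},y]=0$ and $\E_R[w_i\mid x,y_{>i}]=0$ for every $i$.
    \item $\sum_i\E_R[(z_i-w_i)^2]\le2\log(1/\xi_0(R))$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Given $x_{<i}$ and $y$, the factor $y_i-q_i$ is fixed, and $x_i-p_i$ has mean
  zero by independence. This proves the first identity in~(1), and the second is
  symmetric.

  For~(2), write $z_i-w_i=x_iq_i+p_i(y_i-q_i)$. Given $x$ and $y_{>i}$, this has
  mean $x_iq_i$ and variance $p_i^2(1-q_i^2)$, so
  $\E_R[(z_i-w_i)^2]\le\E_R[p_i^2+q_i^2]$. The chain rule, applied forwards to
  $x$ and backwards to $y$, together with~\eqref{eq:bit}, gives
  \[
    \log|R|~=~\sum_i\big(H(x_i\mid x_{<i})+H(y_i\mid y_{>i})\big)
    ~\le~2n-\frac12\sum_i\E_R[p_i^2+q_i^2]\,.
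  \]
  Since $2n-\log|R|=\log(1/\xi_0(R))$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
  By averaging over the coins, we may assume that $P$ is deterministic. Let $R$
  be the rectangle of $P$ that contains the uniform input $(x,y)$, and define
  the $w_i$ using this $R$. Conditioned on $R$, the input is uniform on $R$ and
  the output is constant, so $\E[P\,w_i]=0$ by Lemma~\ref{lem:proxy}(1).

  Let $j\ne i$. On each rectangle, $z_j$ and $w_j$ are determined by
  $(x_{<i},y)$ if $j<i$, and by $(x,y_{>i})$ if $j>i$. Hence
  $\E[w_iz_j]=\E[w_iw_j]=0$, again by Lemma~\ref{lem:proxy}(1). Moreover
  $\E[z_iz_j]=0$, because the input is uniform. The variables $z_i-w_i$ are
  therefore pairwise orthogonal. By Cauchy--Schwarz and Lemma~\ref{lem:proxy}(2),
  \[
    \Big(\E\big[P\,\ip{x,y}\big]\Big)^2
    ~=~\Big(\E\Big[P\sum_i(z_i-w_i)\Big]\Big)^2
    ~\le~\sum_i\E[(z_i-w_i)^2]
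    ~\le~2\,\E\log\frac1{\xi_0(R)}~\le~2c\,.
  \]
  The last step holds because $\E\log(1/\xi_0(R))$ is the entropy of $R$, which
  takes at most $2^c$ values.
\end{proof}

This completes the proof of the main theorem.

\begin{remark}
  As observed in~\cite{CR12}, fixing $O(\sqrt n)$ coordinates already gives a
  large rectangle that is nearly monochromatic for $\ghd$, which obstructs the
  plain corruption method. Our proof avoids this obstacle through the identity
  $\E[z_iz_j]=0$. That identity can fail on individual rectangles, but it holds
  on average over any partition.
\end{remark}

\section{Related Results and Generalizations} \label{sec:general}

For $\rho\in[-1,1]$, let $\xi_\rho$ be the distribution with density
$\prod_i(1+\rho z_i)$ with respect to $\xi_0$. Under $\xi_\rho$, the $z_i$ are
independent signs of mean $\rho$. Above we compared $\sum_i z_i$ with
$\sum_i w_i$. We now compare $\prod_i(1+\rho z_i)$ with $\prod_i(1+\rho w_i)$.

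\subsection{A Product Form of the Inequality}

\begin{prop} \label{prop:product}
  For every nonempty rectangle $R$ and every $\rho$ with $|\rho|\le1/5$,
  \[
    \ln\frac{\xi_\rho(R)}{\xi_0(R)}
    ~\ge~\rho\,\E_R[\ip{x,y}]-3\rho^2\log\frac1{\xi_0(R)}\,.
  \]
\end{prop}

\begin{proof}
  Put $a_i=1+\rho w_i$, $b_i=1+\rho z_i$ and $W=\prod_ia_i$. Since $|w_i|\le4$,
  we have $a_i>0$ and $b_i\ge4/5$. We claim that for every $i$ and every function
  $F$ of $(x_{\le i},y_{\ge i})$,
  \begin{equation} \label{eq:marginal}
    \E_R[WF]~=~\E_R[a_iF]\,.
  \end{equation}
  Expanding $\prod_{j\ne i}a_j$, it suffices to show that
  $a_iF\prod_{j\in J}w_j$ has mean zero for each nonempty $J$ with $i\notin J$.
  If $m=\max J$ exceeds $i$, then all factors other than $w_m$ are determined by
  $(x_{<m},y)$. Otherwise $m=\min J$ is less than $i$, and all factors other than
  $w_m$ are determined by $(x,y_{>m})$. In either case
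  Lemma~\ref{lem:proxy}(1) applies, proving~\eqref{eq:marginal}.

  Taking $F=1$ shows that $W$ is a probability density on $R$. By Jensen's
  inequality and then~\eqref{eq:marginal},
  \[
    \ln\frac{\xi_\rho(R)}{\xi_0(R)}
    ~=~\ln\E_R\Big[W\prod_i\frac{b_i}{a_i}\Big]
    ~\ge~\sum_i\E_R\Big[W\ln\frac{b_i}{a_i}\Big]
    ~=~\sum_i\E_R\Big[a_i\ln\frac{b_i}{a_i}\Big]\,.
  \]
  From $\ln t\ge1-1/t$ we get
  \[
    a_i\ln\frac{b_i}{a_i}~\ge~(b_i-a_i)-\frac{(b_i-a_i)^2}{b_i}
    ~\ge~\rho(z_i-w_i)-\tfrac54\rho^2(z_i-w_i)^2\,.
  \]
  Take expectations, sum over $i$, and use $\E_R[w_i]=0$ and
  Lemma~\ref{lem:proxy}(2).
\end{proof}

A first consequence is the Boolean correlation inequality of Chakrabarti and
Regev~\cite[Corollary~3.8]{CR12}, with an explicit dependence on the parameters.

\begin{corollary} \label{cor:cube}
  If $R=A\times B$ with $|A|,|B|\ge2^{(1-\delta)n}$, and $|\rho|\le1/5$, then
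  \[
    \tfrac12\big(\xi_\rho(R)+\xi_{-\rho}(R)\big)
    ~\ge~\e^{-6\delta\rho^2n}\,\xi_0(R)\,.
  \]
\end{corollary}

\begin{proof}
  Average Proposition~\ref{prop:product} over $\rho$ and $-\rho$, so that the
  linear terms cancel. Then use $\log(1/\xi_0(R))\le2\delta n$ and the inequality
  of arithmetic and geometric means.
\end{proof}

A second consequence is the following bound, versions of which appear
in~\cite{HLPS19,GSTW23}.

\begin{corollary} \label{cor:coin}
  If $P$ is a randomized protocol of cost $c$ with output in $\cube$, and
  $|\rho|\le1/5$, then
  $\big|\E_{\xi_\rho}[P]-\E_{\xi_0}[P]\big|\le|\rho|\sqrt{6c}$.
\end{corollary}

\begin{proof}
  We may assume that $P$ is deterministic. Multiply the inequality of
  Proposition~\ref{prop:product} by $\xi_0(R)$ and sum over the rectangles of
  $P$. The linear terms add up to $\rho\,\E_{\xi_0}[\ip{x,y}]=0$, so
  \[
    K~:=~\sum_R\xi_0(R)\ln\frac{\xi_0(R)}{\xi_\rho(R)}~\le~3\rho^2c\,.
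  \]
  Pinsker's inequality~\cite{CT06} states that
  $\sum_R|\xi_\rho(R)-\xi_0(R)|\le\sqrt{2K}$, and $P$ is constant on each $R$.
\end{proof}

\subsection{General Gaps and the Uniform Distribution} \label{ssec:uniform}

\begin{lemma} \label{lem:two}
  Let $\sqrt n\le g\le n/40$ and $\rho=8g/n$. A protocol $P$ for
  $\ghd_{n,n/2,g}$ that errs with probability at most $1/3$ under each of
  $\xi_\rho$ and $\xi_{-\rho}$ has cost $c\ge n^2/(6400g^2)$.
\end{lemma}

\begin{proof}
  Under $\xi_\rho$, the inner product has mean $8g$ and variance at most $n$. By
  Chebyshev's inequality it exceeds $2g$ except with probability at most $1/36$.
  Thus $\E_{\xi_\rho}[P]\ge1-2(\frac13+\frac1{36})>\frac14$, and similarly
  $\E_{\xi_{-\rho}}[P]<-\frac14$. Corollary~\ref{cor:coin} now gives
  $\frac12\le2\rho\sqrt{6c}\le5\rho\sqrt c$.
\end{proof}

The next bound is the lower half of~\cite[Proposition~4.4]{CR12}, where it is
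matched by a sampling protocol.

\begin{prop}
  For $1\le g<n/2$, we have $\R(\ghd_{n,n/2,g})=\Omega(\min\{n,n^2/g^2\})$.
\end{prop}

\begin{proof}
  For $g\le\sqrt n$ this follows from Theorem~\ref{thm:main}, as a smaller gap
  only makes the problem harder. For $\sqrt n\le g\le n/40$ it is
  Lemma~\ref{lem:two}. For $g>n/40$ the claimed bound is a constant, and at least
  one bit is needed because both answers occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
  Let $n\ge1600$, $\rho=8/\sqrt n$ and $\eps=\e^{-64}/9$. Suppose that the set
  $E$ of inputs on which a deterministic protocol for $\ghd$ errs has
  $\xi_0(E)\le\eps$. The density of $\xi_{\pm\rho}$ has second moment
  $(1+\rho^2)^n\le\e^{64}$ under $\xi_0$, so Cauchy--Schwarz gives
  $\xi_{\pm\rho}(E)\le\sqrt{\eps\,\e^{64}}=1/3$. By Lemma~\ref{lem:two} with
  $g=\sqrt n$, the protocol has cost at least $n/6400$.
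\end{proof}

\end{document}
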